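\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bbA}{\mathbb{A}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\calZ}{\mathcal{Z}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\nn}{\mathbf{n}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Eis}{\mathrm{Eis}}
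\newcommand{\PW}{\mathrm{PW}}
\newcommand{\level}{\mathrm{level}}
\newcommand{\triv}{\mathrm{triv}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{A Short Proof of the Local $L^2$-Bound of the Eisenstein Series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the \emph{poly-logarithmic} bounds of Jana and Kamber for short averages of the local $L^2$-norms of unitary Eisenstein series, under the same hypotheses and for all cuspidal data. We use neither Arthur's fine spectral expansion, nor its absolute convergence, nor the combinatorial formula of Finis, Lapid, and M\"uller. These are replaced by a partial fraction identity and a positivity argument with the wave equation.
\end{abstract}

\maketitle

\section{Introduction}

A unitary Eisenstein series is not square-integrable. It is normalized through its inducing datum, that is, through its behaviour at infinity, and this does not tell us how much mass it carries on a fixed compact set. That mass has to be controlled in many uses of the pre-trace formula on a non-compact quotient. Jana and Kamber \cite{JK} showed that on a short average it grows at most poly-logarithmically, and they applied their method to counting and lifting problems in $\SL_n(\Z)$.

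Their argument passes through the fine spectral expansion of the trace formula, in the refined form due to Finis, Lapid, and M\"uller. In this paper we prove their three bounds, \cite[Theorems 1--3]{JK}, without that expansion. We do not return to the applications.

\subsection{Local \texorpdfstring{$L^2$}{L2}-bound}

Let $G$ be a connected reductive group over a number field $F$ with adele ring $\bbA$. For a parabolic subgroup $P=M_PN_P$, let $\calA^2(P)$ be the space of square-integrable automorphic forms on $N_P(\bbA)M_P(F)\backslash G(\bbA)$. A unit vector $\varphi\in\calA^2(P)$ and a parameter $\lambda\in i\fa_P^G$ give a unitary Eisenstein series $\Eis(\varphi,\lambda)$; we identify $\fa_P^G$ with its dual throughout. For a compact $\Omega\subset G(F)\backslash G(\bbA)^1$, the problem is to estimate
\[
\int_{\|\lambda-\lambda_0\|\le1}\int_\Omega|\Eis(\varphi,\lambda)(x)|^2\dd x\dd\lambda
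\]
in terms of $\lambda_0$ and the complexity of $\varphi$. A logarithmic bound for $\GL_2$ is classical. Before \cite{JK}, bounds of this quality in higher rank had been obtained by Miller \cite{Mi} for $\GL_3$, and by Zhang \cite{Zh} for a degenerate series on $\GL_n$.

\subsection{Main results}

All three theorems below are due to Jana and Kamber. The first one needs the least notation.

\begin{theorem}\label{thm:gln}
Let $G=\GL_n$. Let $\varphi_0\in\calA^2(P)$ be an everywhere spherical unit vector which is a joint eigenfunction of the Hecke operators and the invariant differential operators, with Laplace eigenvalue of size $\nu(\varphi_0)$. For $\lambda_0\in i\fa_P^G$ we have
\[
\int_{\|\lambda-\lambda_0\|\le1}\int_\Omega|\Eis(\varphi_0,\lambda)(x)|^2\dd x\dd\lambda
\ll_\Omega\big(\log(2+\nu(\varphi_0)+\|\lambda_0\|)\big)^{n-1}.
\]
\end{theorem}

The general statements use the following terminology.
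\begin{itemize}
\item $\Pi_2(M)$ is the set of discrete automorphic representations of a Levi subgroup $M$, normalized to be trivial on $A_M$. A \emph{cuspidal datum} $\chi$ is the conjugacy class of a pair $(M,\pi_0)$ with $\pi_0\in\Pi_2(M)$ cuspidal. It is \emph{unramified} if $\pi_0$ has trivial stabilizer in $W(M)=N_G(M)/M$.
\item $K_\infty K_f$ is a fixed good maximal compact subgroup of $G(\bbA)$. For $\tau\in\widehat{K_\infty}$ and an open subgroup $K\subset K_f$, we write $\calA^2_{\chi,\pi}(P)^{\tau,K}$ for the $K$-fixed vectors of type $\tau$ in the $(\chi,\pi)$-part of $\calA^2(P)$.
\item $\nu(\cdot)$ is the absolute value of the Casimir eigenvalue, and $\level(K)$ is the norm of the largest ideal $\fq$ whose principal congruence subgroup $K(\fq)$ lies in $K$.
\item $\Lambda^T$ is Arthur's truncation operator at a sufficiently dominant parameter $T$.
\item (TWN+) and (BD) are the two hypotheses of Finis--Lapid--M\"uller on rank one intertwining operators; see \S\ref{sec:rank-one}.
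\end{itemize}

\begin{theorem}\label{thm:unram}
Suppose that $G$ satisfies (TWN+) and (BD), and that $\chi=(M_P,\pi_0)$ is an unramified cuspidal datum. For every unit vector $\varphi_0\in\calA^2_{\chi,\pi_0}(P)^{\tau,K}$ and every $\lambda_0\in i\fa_P^G$,
\begin{multline*}
\int_{\|\lambda-\lambda_0\|\le1}\|\Lambda^T\Eis(\varphi_0,\lambda)\|_2^2\dd\lambda\\
\ll\Big(\|T\|+\log\big(1+\nu(\pi_{0,\infty})+\|\lambda_0\|+\nu(\tau)+\level(K)\big)\Big)^{\dim\fa_P^G}.
\end{multline*}
\end{theorem}

\begin{defn}
Let $\calB_{\chi,\pi}(P)$ be an orthonormal basis of $\calA^2_{\chi,\pi}(P)^{\triv,K}$. We denote by $F(\chi;\triv,K)$ the number of triples $(P,\pi,\varphi)$ with $P$ standard, $\pi\in\Pi_2(M_P)$, and $\varphi\in\calB_{\chi,\pi}(P)$.
\end{defn}

\begin{theorem}\label{thm:main}
Suppose that $G$ satisfies (TWN+) and (BD). For every cuspidal datum $\chi=(M,\pi_0)$ and every $\lambda_0\in i\fa_M^G$,
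\begin{multline*}
\sum_{P\supset P_0}\sum_{\pi\in\Pi_2(M_P)}\sum_{\varphi\in\calB_{\chi,\pi}(P)}
\int_{\substack{\lambda\in i\fa_P^G\\ \|\lambda-\lambda_0\|\le1}}\|\Lambda^T\Eis(\varphi,\lambda)\|_2^2\dd\lambda\\
\ll\Big(\|T\|+\log\big(1+\nu(\pi_{0,\infty})+\|\lambda_0\|+\level(K)\big)\Big)^{\dim\fa_M^G}F(\chi;\triv,K).
\end{multline*}
\end{theorem}

\begin{remark}
In \cite{JK} the last two theorems are stated with the product $(1+\|T\|)\log(\cdots)$ in place of the sum $\|T\|+\log(\cdots)$. The statements above imply those.
\end{remark}

\subsection{Difficulties and the earlier proof}

For the modular surface, with scattering function $c$, the Maass--Selberg relation reads
\[
\|\Lambda^TE(\cdot,\tfrac12+iy)\|_2^2=2T-\frac{c'}{c}(iy)+\frac{\Im\big(\overline{c(iy)}e^{2iyT}\big)}{y}.
\]
The hypotheses control the variation of $c$, and so the integral of the middle term. The last term is awkward near $y=0$ for fixed $T$, but it tends weakly to a bounded point mass as $T\to\infty$. In higher rank there are three difficulties.
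\begin{enumerate}
\item The analogue of $c'/c$ appears to involve high derivatives of intertwining operators, while only first derivatives are under control.
\item There are oscillating terms attached to the walls of every codimension.
\item The oscillating terms simplify only as $T\to\infty$, and for residual $\varphi$ the inner product formula itself is only asymptotic. We have no uniformity in these limits, yet we need a bound at a fixed $T$.
\end{enumerate}
In \cite{JK}, (1) is handled by the combinatorial formula of \cite{FL11,FLM11}, and (2) by \cite[Theorem 4.1]{A82II}. For (3) the authors use \cite[Theorem 6.3]{A82I} and extend the absolute convergence argument of \cite{FLM11} to general $T$.

We need none of these four results. From Arthur's work we keep two earlier ones, on which the fine expansion is itself built: the asymptotic inner product formula (Proposition \ref{prop:inner}), and the polynomiality in $T$ of the coarse spectral side (Proposition \ref{prop:coarse}). Neither gives any estimate in terms of $\pi$, $\tau$, or $K$.

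\subsection{Sketch of the proof of Theorem \ref{thm:main}}

We first show that, as $T\to\infty$ along a ray, $\|\Lambda^T\Eis(\varphi,\lambda)\|_2^2\dd\lambda$ is weakly asymptotic to a measure which is polynomial in $T$. We do not look for a closed formula for this measure. We bound it by a recursion which removes one dimension at a time, at the cost of one first derivative. The recursion comes from the identity in Lemma \ref{lem:partial}, and it settles (1) and (2) together.

For (3) we insert the wave multiplier $\cos(s\sqrt{1+\Delta})$ in the coarse spectral side. By finite propagation speed the result is still a polynomial in $T$ once $T$ is large compared to $|s|$. By positivity it is bounded by its value at $s=0$. These two facts allow us to cut off the spectrum smoothly and then compare polynomials.

The recursion is an operator form of the decomposition of a polytope into pyramids. The analogy with volume formul{\ae} was developed by Finis and Lapid \cite{FL11}. For the non-oscillating term our recursion unwinds to a sum over flags of the kind they found, and we claim no novelty for that case. Our observation is that it applies directly to the oscillating terms as well. The idea of exchanging limits by means of multipliers is Arthur's \cite{A82I}; see also \cite{LW}. The wave multiplier, familiar from \cite{CGT}, has the advantage of being bounded on the whole unitary spectrum, so that positivity alone gives the growth estimate that is needed. The same positivity is used for other purposes in \cite{FL21,JK}. Lemma \ref{lem:rank-one} and the test function of \S\ref{sec:test} follow \cite{FLM15,JK}, and we include their proofs.

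\subsection{Conventions}

Implied constants depend only on $G$ and $F$, unless we say otherwise. Norms of operators are operator norms. Conjugating by a Weyl element, we may assume that $P$ is standard in Theorems \ref{thm:gln} and \ref{thm:unram}.

\section{General Preliminaries}

Fix a minimal parabolic subgroup $P_0$, with Levi subgroup $M_0$ and Weyl group $W_0$. All Levi subgroups will contain $M_0$. We fix a $W_0$-invariant inner product on $\fa_0=\fa_{M_0}$, extend it bilinearly to the complexification, and use it to identify each subspace with its dual. For $M\subset L$, the orthogonal complement of $\fa_L$ in $\fa_M$ is $\fa_M^L$. A parabolic subgroup used as an index stands for its Levi subgroup. Measures are normalized as in \cite{A05}.

Fix $M$. Let $\calF(M)$ be the set of parabolic subgroups containing $M$, and $\calP(M)$ the subset of those with Levi subgroup $M$. By a \emph{root} we mean a root of the split centre of $M$. For $S\in\calF(M)$, let $\Sigma^S\subset\fa_M^S$ be the set of roots occurring in $M_S$, and let $\zeta^S$ be the projection of $\zeta$ to $\fa_{M,\C}^S$. If $Q\in\calP(M)$ and $Q\subset S$, the simple roots of $Q$ lying in $\Sigma^S$ form a basis $\Delta_Q^S$ of $\fa_M^S$. Put
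\[
\theta_Q^S(\zeta):=\vol\big(\fa_M^S/\Z\Delta_Q^S\big)^{-1}\prod_{\alpha\in\Delta_Q^S}\ip{\zeta}{\alpha}.
\]
Rescaling the roots does not change this function, so it agrees with the usual one defined by coroots.

For $R\subset S$ in $\calF(M)$ we write $R\lessdot S$ if $\fa_R^S$ is a line. In this case $\nn_R$ denotes the unit vector of that line which is positive on the roots of $N_R\cap M_S$. The group $S$ will be clear from the context.

\begin{lemma}\label{lem:partial}
For $Q\in\calP(M)$ with $Q\subset S$ we have
\[
\frac{\zeta^S}{\theta_Q^S(\zeta)}=\sum_{R:\ Q\subset R\lessdot S}\frac{\nn_R}{\theta_Q^R(\zeta)}.
\]
\end{lemma}

\begin{proof}
The groups $R$ correspond to the roots $\alpha\in\Delta_Q^S$ through $\Delta_Q^R=\Delta_Q^S\setminus\{\alpha\}$, and the vectors $\nn_R/\ip{\nn_R}{\alpha}$ form the basis dual to $\Delta_Q^S$. Thus the coefficient of $\nn_R$ in $\zeta^S$ is $\ip{\zeta}{\alpha}/\ip{\nn_R}{\alpha}$. This equals $\theta_Q^S(\zeta)/\theta_Q^R(\zeta)$, since the volume of a parallelepiped is base times height.
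\end{proof}

\section{Global Preliminaries}

\subsection{Automorphic forms}\label{sec:forms}

We use the following consequences of Langlands' construction of the discrete spectrum by residues; see \cite[Chapters V--VI]{MW95} and \cite[\S2]{A82}. For given $\chi$, $\tau$, and $K$, the sum of the spaces $\calA^2_{\chi,\pi}(P)^{\tau,K}$ over all $P$ and $\pi$ is finite-dimensional. If $\calA^2_{\chi,\pi}(P)\neq0$, then there are $(M',\sigma)\in\chi$ with $M'\subset M_P$ and a \emph{real} vector $\xi\in\fa_{M'}^P$ such that $\pi$ is a subquotient of the representation induced from $\sigma\otimes e^{\ip{\xi}{H_{M'}(\cdot)}}$.

\subsection{Truncation}\label{sec:trunc}

For $T\in\fa_0^G$, let $d(T)$ be the minimum of $\ip{\alpha}{T}$ over the simple roots of $P_0$. The norm $\|\Lambda^Tf\|_2$ does not decrease when a dominant vector is added to $T$; see \cite{FL21}. We may therefore assume that $d(T)$ exceeds any given constant depending only on $G$. Also, $\Lambda^Tf=f$ on a compact set $\Omega$ once $d(T)$ is large in terms of $\Omega$; see \cite[Lemma 6.2]{La}.

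From now on $T$ is fixed. With $T_0$ the point of \cite[Lemma 1.1]{A81}, we consider the ray
\[
T(t):=T_0+t(T-T_0),\qquad t\ge1,
\]
which starts at $T(1)=T$. For $S\in\calF(M)$, choose $w\in W_0$ with $wP_0w^{-1}\subset S$, and let $Y_S$ be the projection of $w(T-T_0)$ to $\fa_S$. This does not depend on $w$, and $Y_R$ projects to $Y_S$ whenever $R\subset S$. Since $T-T_0$ is regular and dominant, $Y_S$ lies in the open chamber of $S$:
\begin{equation}\label{eq:positive}
\ip{\alpha}{Y_S}>0\quad\text{for every root $\alpha$ occurring in $N_S$}.
\end{equation}

\subsection{Intertwining operators}

Fix $\chi$, $\tau$, $K$, and $\pi\in\Pi_2(M)$, and put $V_Q:=\calA^2_{\chi,\pi}(Q)^{\tau,K}$ for $Q\in\calP(M)$. We assume that these spaces are non-zero. The standard intertwining operators $M_{Q|P}(\lambda)\colon V_P\to V_Q$ are holomorphic near $i\fa_M^G$, are unitary on it, and satisfy $M_{Q|P}=M_{Q|P'}M_{P'|P}$. If $Q$ and $Q'$ are adjacent along a root $\alpha$, then $M_{Q'|Q}(\lambda)$ depends only on $\ip{\lambda}{\alpha}$; we call it a \emph{rank one operator for $\alpha$}. See \cite[\S7, \S21]{A05}. Joining $P$ to $Q$ by a minimal gallery, we get:
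\begin{equation}\label{eq:gallery}
\text{if $P,Q\subset S$, then $M_{Q|P}$ is a product of $O(1)$ rank one operators for roots in $\Sigma^S$.}
\end{equation}

\subsection{The inner product formula}

Fix a base point $P\in\calP(M)$. For $S\in\calF(M)$ and $t\ge0$, define an operator on $V_P$ by
\begin{equation}\label{eq:K}
\calK_S^t(\lambda,\zeta):=\sum_{\substack{Q\in\calP(M)\\ Q\subset S}}
\frac{e^{t\ip{\zeta}{Y_Q}}\,M_{Q|P}(\lambda)^{-1}M_{Q|P}(\lambda+\zeta)}{\theta_Q^S(\zeta)}.
\end{equation}
It is holomorphic in $(\lambda,\zeta)$ near $i\fa_M^G\times i\fa_M^G$. Indeed, the terms with a pole on $\ip{\zeta}{\alpha}=0$ come in pairs adjacent along $\alpha$. In each pair the numerators agree on this hyperplane and the simple poles cancel; see \cite[Lemma 6.2]{A81}.

Let $W_\pi$ be the stabilizer of $\pi$ in $W(M)$. For $w\in W_\pi$, let $M(w,\lambda)$ be the usual intertwining operator on $V_P$, and put $U_w(\lambda):=e^{\ip{w\lambda-\lambda}{T_0}}M(w,\lambda)$. We only need that $U_w$ is smooth and unitary on $i\fa_M^G$, and that $U_1$ is the identity.

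\begin{prop}[Langlands, Arthur]\label{prop:inner}
Let $P$ be standard and $\varphi\in V_P$. As $t\to\infty$,
\[
\|\Lambda^{T(t)}\Eis(\varphi,\lambda)\|_2^2=\sum_{w\in W_\pi}\big\langle\calK_G^t(\lambda,w\lambda-\lambda)U_w(\lambda)\varphi,\varphi\big\rangle+o(1),
\]
locally uniformly in $\lambda\in i\fa_M^G$. If $\varphi$ is cuspidal, the error term vanishes for all $t\ge1$.
\end{prop}

This is the main result of \cite[\S9]{A82}, indexed by $\calP(M)$ as in \cite[\S21]{A05}; another approach is given in \cite{LO}. For the cuspidal case see \cite[Proposition 15.3]{A05}. We have omitted the terms with $w\notin W_\pi$, which vanish because distinct isotypic subspaces are orthogonal.

\section{Local Preliminaries}

We refer to \cite[\S3]{DKV} for the spherical theory recalled here.

\subsection{Spherical representations}

Let $\fa_\infty\supset\fa_0^G$ be the Lie algebra of a maximal $\R$-split torus of $G_\infty:=G(F_\infty)\cap G(\bbA)^1$. Let $W_\infty$ be its Weyl group and $\rho_\infty$ the half-sum of its positive roots, and fix a $W_\infty$-invariant inner product. An irreducible spherical representation has a Langlands parameter $\mu\in\fa_{\infty,\C}$. If the representation is unitary, then
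\begin{equation}\label{eq:unitary}
-\overline\mu\in W_\infty\mu,\qquad\|\Re\mu\|\le\|\rho_\infty\|.
\end{equation}

Let $\chi=(M,\pi_0)$, and suppose that $\calA^2_{\chi,\pi}(P)^{\triv,K}\ne0$. Then $\pi_\infty$ is spherical, and we fix a parameter $\mu_\pi$ for it. For $\lambda\in i\fa_P^G$ the induced representation is unitary, so its parameter $\mu_\pi+\lambda$ satisfies \eqref{eq:unitary}. In the notation of \S\ref{sec:forms}, $\sigma_\infty$ is spherical as well, and $\mu_\pi\in W_\infty(\mu_\sigma+\xi)$. As $\xi$ is real and $\sigma$ is conjugate to $\pi_0$, it follows that
\begin{equation}\label{eq:parameters}
\Im\mu_\pi\in W_\infty\,\Im\mu_{\pi_0},\qquad
1+\nu(\pi_\infty)\asymp1+\|\mu_\pi\|^2\asymp1+\nu(\pi_{0,\infty}).
\end{equation}

\subsection{The Paley--Wiener theorem}\label{sec:PW}

Let $\PW_a$ be the space of $W_\infty$-invariant entire functions $h$ on $\fa_{\infty,\C}$ such that
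\[
h(\mu)\ll_{h,N}e^{a\|\Re\mu\|}(1+\|\mu\|)^{-N}\quad\text{for all }N.
\]
By the theorem of Gangolli and Helgason, each $h\in\PW_a$ is the spherical transform of a smooth bi-$K_\infty$-invariant function $f_h$ on $G_\infty$, supported in $K_\infty\exp\{X\in\fa_\infty:\|X\|\le a\}K_\infty$. Hence $f_h\otimes\vol(K)^{-1}\mathbf 1_K$ acts on $\calA^2_{\chi,\pi}(P)$, in the induced representation $\rho(P,\lambda)$, as $h(\mu_\pi+\lambda)$ times the projection onto the $K_\infty K$-fixed vectors.

\section{Bounds on the Intertwining Operators}

In this section we deal with difficulties (1) and (2), and we prove Theorem \ref{thm:unram}. We assume (TWN+) and (BD), keep the spaces $V_Q$ fixed, and put
\[
\fc:=1+\nu(\pi_\infty)+\nu(\tau)+\level(K).
\]

\subsection{Properties (TWN+) and (BD)}\label{sec:rank-one}

Write $s=\ip{\lambda}{\alpha^\vee}$. A rank one operator for $\alpha$ is the product of a scalar $n_\alpha(\pi,s)$ and a tensor product of normalized local operators $R_v(s)$, all unitary for $s\in i\R$; see \cite[\S4.2]{FLM15}. Let $\fq=\prod_v\mathfrak p_v^{k_v}$ be the ideal defining $\level(K)$. We use the following facts.
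\begin{enumerate}
\item[(a)] Property (TWN+) gives $\int_u^{u+1}|n_\alpha'(\pi,iy)|\dd y\ll\log(\fc+|u|)$ for $u\in\R$. This is \cite[Definition 3.3]{FL17}, as the two parameters of $\pi$ occurring there are $\ll\fc^2$ by \cite[\S5]{FLM15}.
\item[(b)] Property (BD) gives that, for finite $v$, the restriction of $R_v(s)$ to the vectors of level $\mathfrak p_v^{k_v}$ is a rational function of $q_v^{-s}$ of degree $O(k_v)$. At finitely many places, depending only on $G$, one has to write $O(1+k_v)$. See \cite[Definition 5.9, Lemma 5.11, Remark 5.13]{FLM15} and \cite[Remark 3]{FL19}.
\item[(c)] For archimedean $v$, the restriction of $R_v(s)$ to the vectors of type $\tau_v$ is rational. It has a common denominator whose zeros form $O(1)$ arithmetic progressions of length $O(1+\nu(\tau))$, with real step $\asymp1$. This is unconditional; see \cite[Appendix]{MS} and the proof of \cite[Proposition 5.16]{FLM15}.
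\end{enumerate}

Let $\delta_\alpha(\lambda)$ be the maximum of $\|\partial_\alpha M_{Q'|Q}(\lambda)\|$ over the pairs $Q,Q'$ adjacent along the wall of $\alpha$. It depends only on $\ip{\lambda}{\alpha}$.

\begin{lemma}\label{lem:rank-one}
For $u\in\R$ we have $\int_u^{u+1}\delta_\alpha(iy\alpha)\dd y\ll\log(\fc+|u|)$.
\end{lemma}

\begin{proof}
By the Leibniz rule and (a), it suffices to add up the variations of the $R_v$ on a unit interval of $i\R$. We use the Bernstein inequality of Borwein--Erd\'elyi \cite{BE}, applied to matrix coefficients. It says that a rational operator function $A$ with denominator $\prod_j(s-s_j)$, and with $\|A\|\le1$ on $i\R$, satisfies
\[
\|A'(iy)\|\le\sum_j\frac{2|\Re s_j|}{|iy-s_j|^2}.
\]
The $j$-th term has integral at most $2\pi$ over $\R$, and $O((1+|\Re s_j|)^{-1})$ over a unit interval. By (c), an archimedean place therefore contributes $O(\log(2+\nu(\tau)))$.

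After a M\"obius transformation, the same inequality shows that a rational function of degree $k$, bounded by $1$ on the unit circle, has variation $O(k)$ there. On a unit interval, $q_v^{-s}$ goes around the circle $O(\log q_v)$ times. By (b), the finite places contribute $O(1+\sum_vk_v\log q_v)=O(\log\fc)$.
\end{proof}

\subsection{The asymptotic measure}

Here is the main estimate of the section.

\begin{prop}\label{prop:measure}
Let $P$ be standard and let $\varphi\in V_P$ be a unit vector. There are complex Radon measures $\omega_\varphi^t$ on $i\fa_M^G$, depending polynomially on $t$, such that
\begin{equation}\label{eq:weak}
\int g(\lambda)\|\Lambda^{T(t)}\Eis(\varphi,\lambda)\|_2^2\dd\lambda-\int g\dd\omega^t_\varphi\longrightarrow0\qquad(t\to\infty)
\end{equation}
for every $g\in C_c^\infty(i\fa_M^G)$, and such that for every $\lambda_1\in i\fa_M^G$,
\begin{equation}\label{eq:mass}
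|\omega_\varphi^1|\big(\{\lambda:\|\lambda-\lambda_1\|\le1\}\big)\ll\big(\|T\|+\log(\fc+\|\lambda_1\|)\big)^{\dim\fa_M^G}.
\end{equation}
\end{prop}

Theorem \ref{thm:unram} follows at once.

\begin{proof}[Proof of Theorem \ref{thm:unram}]
Here $\varphi_0$ is cuspidal and $W_{\pi_0}$ is trivial, so Proposition \ref{prop:inner} gives
\[
\|\Lambda^{T(t)}\Eis(\varphi_0,\lambda)\|_2^2=\big\langle\calK_G^t(\lambda,0)\varphi_0,\varphi_0\big\rangle .
\]
Expanding \eqref{eq:K} along a generic line through $\zeta=0$, we see that this is a polynomial in $t$ of bounded degree. The difference in \eqref{eq:weak} is then a polynomial tending to zero, so it vanishes. We take $t=1$ and apply \eqref{eq:mass}.
\end{proof}

To prove Proposition \ref{prop:measure} we need three identities. Directional derivatives of $\calK^t_S(\lambda,\zeta)$ are always taken in $\zeta$.

\begin{lemma}\label{lem:identities}
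For $S\in\calF(M)$ and $X\in\fa_M^S$ we have
\begin{align}
\ip{\zeta}{X}\,\calK_S^t&=\sum_{R\lessdot S}\ip{\nn_R}{X}\,\calK_R^t,\label{eq:div}\\
\partial_t\calK_S^t&=\ip{\zeta}{Y_S}\,\calK_S^t+\sum_{R\lessdot S}\ip{\nn_R}{Y_R}\,\calK_R^t.\label{eq:ode}
\end{align}
Moreover, if $R\lessdot S$ and $P'\in\calP(M)$ is contained in $R$, then
\begin{equation}\label{eq:normal}
\partial_{\nn_R}\calK_R^t=\calK_R^t\,D_R^t(\lambda+\zeta),\qquad
D_R^t:=t\ip{\nn_R}{Y_R}+M_{P'|P}^{-1}\,\partial_{\nn_R}M_{P'|P}.
\end{equation}
\end{lemma}

\begin{proof}
Pair the identity of Lemma \ref{lem:partial} with $X$, multiply by the $Q$-th numerator in \eqref{eq:K}, and sum over $Q$. This gives \eqref{eq:div}. Pairing with $Y_Q$ instead gives \eqref{eq:ode}, because
\[
\ip{\zeta}{Y_Q}=\ip{\zeta}{Y_S}+\ip{\zeta^S}{Y_Q},\qquad\ip{\nn_R}{Y_Q}=\ip{\nn_R}{Y_R}\quad(Q\subset R).
\]
For \eqref{eq:normal}, write $M_{Q|P}=M_{Q|P'}M_{P'|P}$ for each $Q\subset R$. The function $\theta_Q^R$ is constant in the direction $\nn_R$, and so is $M_{Q|P'}$ by \eqref{eq:gallery}. Thus \eqref{eq:normal} holds term by term.
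\end{proof}

\subsection{The recursion}

Fix $w\in W_\pi$. The fixed space of $w$ in $\fa_M$ is an intersection of root hyperplanes, since this is true in $\fa_0$ for a representative in $W_0$. It is therefore $\fa_L$ for a Levi subgroup $L\supset M$, and $w-1$ is invertible on $\fa_M^L$. Let $\mathrm d_L\lambda$ be the Lebesgue measure of $i\fa_L^G$, viewed as a distribution on $i\fa_M^G$.

We evaluate $\calK_S^t$ and its derivatives at $\zeta=w\lambda-\lambda\in i\fa_M^L$, and regard the results as distributions in $\lambda$. For two families of distributions we write $u^t\approx v^t$ if, for each test function $g$, the difference $u^t(g)-v^t(g)$ decays faster than any power of $t$. No uniformity is required. This relation is preserved under multiplication by smooth operator-valued functions of $\lambda$ which are polynomial in $t$.

\begin{lemma}\label{lem:negligible}
If $S\not\supset L$, then $\partial_X\calK_S^t\approx0$ for every $X\in\fa_M^G$.
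\end{lemma}

\begin{proof}
For any $S$, integrating \eqref{eq:ode} gives
\[
\calK_S^t=e^{t\ip{\zeta}{Y_S}}\calK_S^0+t\sum_{R\lessdot S}\ip{\nn_R}{Y_R}\int_0^1e^{(1-u)t\ip{\zeta}{Y_S}}\calK_R^{ut}\dd u .
\]
By iteration,
\[
\calK_S^t(\lambda,\zeta)=\sum_{R\subset S}t^{\dim\fa_R^S}\,\calK_R^0(\lambda,\zeta)\int e^{t\ip{\zeta}{Y}}\dd\sigma_{R,S}(Y),
\]
where the $\sigma_{R,S}$ are finite measures, independent of $t$, on the convex hull of the points $Y_{R'}$ with $M\subset R'\subset S$.

If $S\not\supset L$, some root $\alpha$ of $L$ occurs in $N_S$. It vanishes on $\fa_L$, and by \eqref{eq:positive} it is positive on the hull. Hence $w^{-1}Y-Y$ is bounded away from zero on the hull. Since $\ip{w\lambda-\lambda}{Y}=\ip{\lambda}{w^{-1}Y-Y}$, the lemma follows by differentiating the last display and integrating by parts in $\lambda$.
\end{proof}

\begin{lemma}\label{lem:recursion}
Let $S\supset L$ and $m=\dim\fa_L^S$. Then $\calK_S^t\approx B_S^t(\lambda)\dd_L\lambda$, where $B_S^t$ is a smooth operator-valued function on $i\fa_L^G$, polynomial in $t$, with
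\begin{equation}\label{eq:B}
\|B_S^1(\lambda)\|\ll\sum_{\alpha_1,\dots,\alpha_m}\ \prod_{j=1}^m\big(\|T\|+\delta_{\alpha_j}(\lambda)\big).
\end{equation}
The sum runs over the tuples in $\Sigma^S$ which project to a basis of $\fa_L^S$.
\end{lemma}

\begin{proof}
We use induction on $m$, for all base points $P$ at once. Changing $P$ to $P_1$ replaces $\calK_S^t$ by $M_{P_1|P}(\lambda)\calK_S^tM_{P_1|P}(w\lambda)^{-1}$, and so conjugates $B_S^t$ by a unitary operator. Thus we may assume that $P\subset S$.

Suppose that $m=0$, so that $M_S=L$. Choose $\xi\in\fa_M^L$ orthogonal to no root of $L$, replace $\zeta$ by $\zeta+\epsilon\xi$ in \eqref{eq:K}, and let $\epsilon\downarrow0$. In the $Q$-th term, take as coordinates of $\lambda$ its projection to $i\fa_L^G$ and the numbers $x_\alpha=\ip{w\lambda-\lambda}{\alpha}\in i\R$ for $\alpha\in\Delta_Q^S$. Write $Y_Q^S=\sum_\alpha y_\alpha\alpha$. With $R$ attached to $\alpha$ as in Lemma \ref{lem:partial}, we have $y_\alpha=\ip{\nn_R}{Y_R}/\ip{\nn_R}{\alpha}$, which is positive by \eqref{eq:positive}. The $Q$-th term tends to a constant multiple of the distribution
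\[
M_{Q|P}(\lambda)^{-1}M_{Q|P}(w\lambda)\prod_{\alpha\in\Delta_Q^S}\frac{e^{ty_\alpha x_\alpha}}{x_\alpha\pm0},
\]
where each sign is that of $\ip{\xi}{\alpha}$. Now
\[
\frac{e^{yx}}{x+0}=\int_{-\infty}^ye^{ux}\dd u,\qquad\frac{e^{yx}}{x-0}=-\int_y^\infty e^{ux}\dd u .
\]
So the value of this distribution on a test function is the integral of a fixed Schwartz function over an orthant with vertex $(ty_\alpha)_\alpha$. If some sign is negative, it decays rapidly in $t$. There is exactly one $Q\subset S$ with all signs positive, and for it the integral tends rapidly to the integral over the whole space. By Fourier inversion, this amounts to restricting to $w\lambda=\lambda$, where the operator in front is the identity. Hence $\calK_S^t\approx c_w\dd_L\lambda$ for a constant $c_w\ll1$.

Now let $m>0$, and let $X_1,\dots,X_m$ be an orthonormal basis of $\fa_L^S$. Apply $\partial_{X_j}$ to \eqref{eq:div} with $X=X_j$, and sum over $j$. Since $\ip{w\lambda-\lambda}{X_j}=0$, we obtain
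\[
m\,\calK_S^t=\sum_{R\lessdot S}\ \sum_{j=1}^m\ip{\nn_R}{X_j}\,\partial_{X_j}\calK_R^t .
\]
The terms with $R\not\supset L$ are $\approx0$ by Lemma \ref{lem:negligible}. If $R\supset L$, then $\nn_R\in\fa_L^S$, and the inner sum is $\partial_{\nn_R}\calK_R^t$. By \eqref{eq:normal} and the induction hypothesis, we can therefore take
\[
B_S^t:=\frac1m\sum_{L\subset R\lessdot S}B_R^t\,D_R^t .
\]
The groups $P$ and $P'$ in \eqref{eq:normal} both lie in $S$, and $\nn_R$ is orthogonal to $\Sigma^R$. So \eqref{eq:gallery}, the Leibniz rule, and unitarity give
\[
\|D_R^1(\lambda)\|\ll\sum_{\alpha\in\Sigma^S\setminus\Sigma^R}\big(\|T\|+\delta_\alpha(\lambda)\big).
\]
The projection of any $\alpha\in\Sigma^S\setminus\Sigma^R$ extends a basis of $\fa_L^R$ to a basis of $\fa_L^S$. This proves \eqref{eq:B}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:measure}]
Apply Lemma \ref{lem:recursion} with $S=G$ to each $w$, and put
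\[
\omega_\varphi^t:=\sum_{w\in W_\pi}\big\langle B_G^t(\lambda)U_w(\lambda)\varphi,\varphi\big\rangle\dd_L\lambda,
\]
where $L$ and $B_G^t$ depend on $w$. Then \eqref{eq:weak} follows from Proposition \ref{prop:inner}. For each tuple in \eqref{eq:B}, the functions $\ip{\lambda}{\alpha_j}$ are coordinates on $i\fa_L^G$. The part of $i\fa_L^G$ with $\|\lambda-\lambda_1\|\le1$ lies in a box $|\ip{\lambda-\lambda_1}{\alpha_j}|\ll1$. The integral over this box is a product of $\dim\fa_L^G\le\dim\fa_M^G$ one-dimensional integrals, and Lemma \ref{lem:rank-one} gives \eqref{eq:mass}.
\end{proof}

\section{The Coarse Spectral Side and the Wave Equation}

We turn to difficulty (3). The norm of a single truncated Eisenstein series is in general not a polynomial in $T$, but the total contribution of a cuspidal datum is.

\begin{prop}[{Arthur, \cite[Proposition 2.2]{A82I}; see also \cite[\S9, \S14]{A05}}]\label{prop:coarse}
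There is a constant $C_0$, depending only on $G$, with the following property. Let $f\in C_c^\infty(G(\bbA)^1)$ be $K_\infty K_f$-finite and supported in $\{x:\log\|x\|\le a\}$. In the region $d(T')>C_0(1+a)$, the expression
\[
\sum_{P\supset P_0}\frac1{n_P}\sum_{\pi\in\Pi_2(M_P)}\int_{i\fa_P^G}\sum_\varphi
\big\langle\Lambda^{T'}\Eis(\rho(P,\lambda,f)\varphi,\lambda),\Lambda^{T'}\Eis(\varphi,\lambda)\big\rangle\dd\lambda
\]
converges absolutely, and it is a polynomial in $T'$ of degree at most $d_0:=\dim\fa_0^G$. Here $n_P=|\calP(M_P)|$, and $\varphi$ runs over an orthonormal basis of $\calA^2_{\chi,\pi}(P)$.
\end{prop}

Fix $\chi$ and $K$, and let $\tau$ be trivial. Let $\calX$ be the disjoint union of $F(\chi;\triv,K)$ vector spaces, with one copy of $i\fa_P^G$ for each triple $(P,\pi,\varphi)$. On that copy we define
\[
\mu:=\mu_\pi+\lambda,\qquad
\mathrm dm^t:=n_P^{-1}\|\Lambda^{T(t)}\Eis(\varphi,\lambda)\|_2^2\dd\lambda,\qquad
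\omega^t:=n_P^{-1}\omega_\varphi^t .
\]
Functions of $\mu$ are regarded as functions on $\calX$. By \S\ref{sec:PW} and Proposition \ref{prop:coarse}, and because $d(T)$ is large,
\begin{equation}\label{eq:poly}
\text{for $h\in\PW_a$, }\int_\calX h\dd m^t\text{ is a polynomial of degree $\le d_0$ in $t\ge\max(1,a-1)$.}
\end{equation}

\begin{prop}\label{prop:wave}
If $h\in\PW_1$ is non-negative on $\calX$, then
\[
\int_\calX h\dd m^1\le\int_\calX h\dd|\omega^1| .
\]
\end{prop}

\begin{proof}
In this proof the implied constants may depend on $h$, $\chi$, $K$, and $T$. Put
\[
r:=\big(1+\|\rho_\infty\|^2-\ip{\mu}{\mu}\big)^{1/2}.
\]
By \eqref{eq:unitary}, $\ip{\mu}{\mu}$ is real on $\calX$ and $r^2\ge1+\|\Im\mu\|^2$ there. So $r$ is a smooth, positive, proper function on $\calX$. For $s\in\R$, the function $\cos(sr)$ is entire and $W_\infty$-invariant in $\mu$. It is bounded by $e^{|s|\|\Re\mu\|}$, since $2(\Im r)^2=|r^2|-\Re(r^2)\le2\|\Re\mu\|^2$. Thus $h\cos(sr)\in\PW_{1+|s|}$. By \eqref{eq:poly},
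\[
Z(t,s):=\int_\calX h\cos(sr)\dd m^t
\]
agrees for $t\ge\max(1,|s|)$ with a polynomial $p_s(t)$ of degree at most $d_0$.

By positivity, $|Z(t,s)|\le Z(t,0)=p_0(t)\ll t^{d_0}$ for all $t\ge1$ and all $s$. Lagrange interpolation at the points $j(1+|s|)$, for $1\le j\le d_0+1$, then gives
\begin{equation}\label{eq:growth}
p_s(t)\ll(t+|s|)^{d_0}\qquad(t\ge1,\ s\in\R).
\end{equation}
By dominated convergence $Z(t,s)$ is continuous in $s$, and hence so are the coefficients of $p_s$.

Choose an even $\psi\in C_c^\infty(\R)$ with $0\le\psi\le1=\psi(0)$. Write $\psi(x)=\int\phi(s)\cos(sx)\dd s$, where $\phi$ is a Schwartz function of integral $1$. For fixed $0<\epsilon\le1$ and $t\to\infty$,
\[
\int_\calX h\,\psi(\epsilon r)\dd m^t=\int\phi(s)Z(t,\epsilon s)\dd s=\int\phi(s)p_{\epsilon s}(t)\dd s+o(1),
\]
because the last two integrands agree for $|s|\le t$ and are $O(|s|^{d_0}|\phi(s)|)$ elsewhere. On the other hand, $h\,\psi(\epsilon r)\in C_c^\infty(\calX)$, so by \eqref{eq:weak} the left-hand side is $\int h\,\psi(\epsilon r)\dd\omega^t+o(1)$. Two polynomials whose difference tends to zero are equal. Taking $t=1$, we obtain
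\[
\Big|\int\phi(s)p_{\epsilon s}(1)\dd s\Big|=\Big|\int_\calX h\,\psi(\epsilon r)\dd\omega^1\Big|\le\int_\calX h\dd|\omega^1| .
\]
As $\epsilon\to0$, the left-hand side tends to $p_0(1)=\int h\dd m^1$, by \eqref{eq:growth} and dominated convergence.
\end{proof}

\section{Bounds for a General Cuspidal Datum}

We now prove Theorems \ref{thm:main} and \ref{thm:gln}. We may assume that $\calX$ is not empty, so that $\mu_{\pi_0}$ is defined.

\subsection{The test function}\label{sec:test}

Let $0<\eta\le1/4$. Take a smooth radial probability density on $\fa_\infty$, supported in the ball of radius $\eta$, and let $b$ be the square of its Fourier--Laplace transform. Then $b$ is $W_\infty$-invariant and non-negative on $i\fa_\infty$, with $b(0)=1$ and $\overline{b(\mu)}=b(-\overline\mu)$. Its gradient is $O(\eta)$ on the tube $\|\Re\mu\|\le\|\rho_\infty\|$. Put
\[
\calZ:=\{w_1(iw_2\Im\mu_{\pi_0}+\lambda_0):w_1,w_2\in W_\infty\},\qquad
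h(\mu):=\Big(\sum_{z\in\calZ}b(\mu-z)\Big)^2 .
\]
Clearly $h\in\PW_1$.

\begin{lemma}\label{lem:test}
If $\eta$ is small in terms of $G$, then $h\ge0$ on $\calX$, and $h\ge1/4$ at the points of $\calX$ with $\|\lambda-\lambda_0\|\le1$.
\end{lemma}

\begin{proof}
The sum over $\calZ$ is $W_\infty$-invariant, and its complex conjugate is its value at $-\overline\mu$. So it is real on $\calX$, by \eqref{eq:unitary}. Each term equals $b(i\Im\mu-z)+O(\eta)$, and so has real part at least $-O(\eta)$. By \eqref{eq:parameters}, the point $z=i\Im\mu_\pi+\lambda_0$ belongs to $\calZ$. If $\|\lambda-\lambda_0\|\le1$, then $\mu-z=O(1)$, and the corresponding term is $1+O(\eta)$. As $|\calZ|\le|W_\infty|^2$, the sum is then at least $1/2$ for small $\eta$.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Fix $\eta$ as in Lemma \ref{lem:test}. By that lemma and Proposition \ref{prop:wave}, the left-hand side of the theorem is
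\[
\ll\int_\calX h\dd m^1\le\sum_{P,\pi,\varphi}\int_{i\fa_P^G}h(\mu_\pi+\lambda)\dd|\omega^1_\varphi|(\lambda).
\]
Put $\fc_0:=1+\nu(\pi_{0,\infty})+\|\lambda_0\|+\level(K)$. By \eqref{eq:parameters}, the numbers $\nu(\pi_\infty)$, $\|\mu_\pi\|$, and $\|z\|$ for $z\in\calZ$ are all $O(\fc_0)$.

Cover $i\fa_P^G$ by the unit balls centred at the points $\lambda_1$ of a fixed lattice, and write $\ell:=\|\mu_\pi+\lambda_1-z\|$. Then $\|\lambda_1\|\le\ell+O(\fc_0)$. By the rapid decay of $b$ and \eqref{eq:mass}, each integral on the right is
\[
\ll_N\sum_{z\in\calZ}\sum_{\lambda_1}(1+\ell)^{-N}\big(\|T\|+\log(\fc_0+\ell)\big)^{\dim\fa_P^G}
\ll\big(\|T\|+\log\fc_0\big)^{\dim\fa_P^G},
\]
if $N$ is large enough. There are $F(\chi;\triv,K)$ such integrals. Finally, $\dim\fa_P^G\le\dim\fa_M^G$, because $M_P$ contains a conjugate of $M$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gln}]
The group $\GL_n$ satisfies (TWN+) and (BD); see \cite[Proposition 5.5, Theorem 5.15]{FLM15}. Take $K=K_f$. By M{\oe}glin--Waldspurger \cite{MW89}, the discrete spectrum of each Levi subgroup is multiplicity free and consists of tensor products of Speh representations. So a cuspidal datum $\chi$ gives rise to $O(1)$ pairs $(P,\pi)$, each with at most a line of spherical vectors. Hence $F(\chi;\triv,K_f)\ll1$.

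By the same classification and the theorem of Jacquet--Shalika \cite{JS}, the Hecke eigenvalues of $\varphi_0$ determine a single datum $\chi=(M,\pi_0)$. Thus $\varphi_0$ is a unit vector in the span of the bases $\calB_{\chi,\pi}(P)$, and $\nu(\pi_{0,\infty})\ll1+\nu(\varphi_0)$ by \eqref{eq:parameters}. Choose $T$ in terms of $\Omega$ as in \S\ref{sec:trunc}. By Cauchy--Schwarz,
\[
\int_\Omega|\Eis(\varphi_0,\lambda)(x)|^2\dd x\le\sum_\pi\sum_{\varphi\in\calB_{\chi,\pi}(P)}\|\Lambda^T\Eis(\varphi,\lambda)\|_2^2 .
\]
We may choose the representative of $\chi$ with $M\subset M_P$, so that $\lambda_0\in i\fa_M^G$. The result now follows from Theorem \ref{thm:main}, since $\dim\fa_M^G\le n-1$.
\end{proof}

\end{document}
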